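\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Short proof of the half-space Bernstein theorem]{A short proof of the half-space Bernstein theorem for anisotropic minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Du, Mooney, Yang and Zhu that an anisotropic minimal graph with linear boundary data over a convex domain other than $\R^n$ is flat. We show that if the graph rises above a hyperplane containing its boundary, then it does so over most of a large flat box, which leaves no room for it to fall below. The proof uses one barrier and one application of the area formula. It makes no use of the minimizing property of graphs.
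\end{abstract}
\maketitle

\section{Introduction}

In this note we give a short proof that linear boundary data force an anisotropic minimal graph over a half-space, or over any other proper convex domain, to be flat.

The setting is as follows. Let $K \subset \R^{n+1}$ be a smooth, compact, uniformly convex body (the Wulff shape), and let $\Phi$ be its support function. A graph $\Sigma$ with upper unit normal $\nu$ is called anisotropic minimal if it is a critical point of
\begin{equation}\label{Functional}
A_{\Phi}(\Sigma) = \int_{\Sigma} \Phi(\nu)\,d\mathcal{H}^n.
\end{equation}
Linear functions are allowed a constant term. The following theorem is due to Du, Mooney, Yang and Zhu \cite{DMYZ}.

\begin{thm}\label{main}
Let $\Omega \subsetneq \R^n$ be a convex domain, and let $u \in C^{\infty}(\Omega) \cap C(\overline{\Omega})$ agree on $\partial\Omega$ with a linear function $L$. If the graph of $u$ is a critical point of $A_{\Phi}$, then $u$ is linear.
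\end{thm}

There is no restriction on the dimension, on the growth of $u$, or on the symmetry of $K$. For entire graphs the dimension matters: nonlinear examples exist when $n \geq 8$ for the area functional \cite{BDG}, and when $n \geq 4$ for suitable $\Phi$ \cite{MY}.

For the area functional, Theorem \ref{main} was proven by Edelen and Wang \cite{EW} using the monotonicity formula, which is not available for general $\Phi$. The proof in \cite{DMYZ}, the only one we know of in the anisotropic case, traps the graph between two extremal half-planes. Two barrier arguments and an ABP-type estimate then produce a sheet of the rescaled graph near each of them. When a half-plane is vertical this is not yet a contradiction, and the argument continues with a calibration and comparisons of area with cut-and-paste competitors. Half-spaces, slabs and the remaining domains are treated separately, with sub-cases according to which half-planes are vertical.

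We deduce the theorem from one statement about volume in the base $\R^n$: the positivity set of a solution in a half-space, if nonempty, fills most of a large flat box resting on the boundary (Proposition \ref{Density}). Two disjoint sets cannot both do this, and neither can a convex set that is not a half-space. The new step is to slide a Wulff shape of \emph{fixed size} in the \emph{vertical} direction, whatever the position of the extremal half-plane. The resulting estimate (Lemma \ref{Measure}) has no smallness hypothesis and has constant exactly one. Because of this it treats vertical and non-vertical half-planes together, and the calibration, the area comparisons and the sub-cases are no longer needed.

The two underlying tools are not new. Lemma \ref{Hopf} is a form of \cite[Lemma 3.1]{DMYZ}, arranged so that one Hopf barrier reaches every point of the extremal half-plane; such half-planes already appear in \cite{EW}. The Jacobian bound in Lemma \ref{Measure} is the one in \cite[Lemma 2.1]{DMYZ}, and belongs to the contact set method of Cabr\'e \cite{C} and Savin \cite{Sav}. Our final step resembles Yang's proof of wall rigidity for anisotropic perimeter minimizers \cite{Y}, where two complementary phases cannot both have full trace on a wall. That proof rests on the compactness and contact theorems of De Philippis and Maggi \cite{DPM}. We use no result from any of these papers.

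Section \ref{Prelim} collects standard facts about $\Phi$ and contains the measure estimate. Section \ref{Proof} contains the barrier argument and the proof of Theorem \ref{main}.

\section{Preliminaries}\label{Prelim}

We write points of $\R^{n+1}$ as $X = (x,t) = (x_1,x',t)$, with $x' \in \R^{n-1}$, and we set $\pi X = x$. Sums and differences of sets are Minkowski sums and differences. We assume that $n \geq 2$, since for $n = 1$ the equation below is $u'' = 0$.

\subsection{Anisotropic Minimal Surfaces}
For $z \neq 0$, the unique maximum point of $k \mapsto k \cdot z$ in $K$ is $\nabla\Phi(z)$. Let $P_{\nu}$ be the orthogonal projection onto $\nu^{\perp}$. Then $D^2\Phi(\nu)\nu = 0$, and there is $\lambda > 0$ such that
\begin{equation}\label{Ellipticity}
D^2\Phi(\nu)\xi \cdot \xi \geq \lambda |P_{\nu}\xi|^2 \quad \text{for all } \nu \in \mathbb{S}^n,\ \xi \in \R^{n+1}.
\end{equation}
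Set $\phi(p) = \Phi(-p,1)$ for $p \in \R^n$. Then $D^2\phi > 0$, and by homogeneity
\begin{equation}\label{Param}
\nabla\Phi(-p,1) = \big(-\nabla\phi(p),\ \phi(p) - p \cdot \nabla\phi(p)\big).
\end{equation}

The Euler-Lagrange equation of (\ref{Functional}) for the graph $S$ of a function $v$ is
\begin{equation}\label{EL}
\tr\big(D^2\phi(\nabla v)D^2v\big) = 0,
\end{equation}
or equivalently $\tr(D^2\Phi(\nu)II_S) = 0$, where $II_S$ is the second fundamental form. If $f$ is smooth on $\R^{n+1}$, then the Hessian of $f|_S$ differs from the tangential part of $D^2f$ by a multiple of $II_S$. Hence
\begin{equation}\label{MP}
P_{\nu}\nabla f = 0 \quad \text{and} \quad \tr\big(D^2\Phi(\nu)D^2f\big) \leq 0 \quad \text{at a local maximum of } f|_S.
\end{equation}

Equation (\ref{EL}) is preserved by the rescalings $v_R := R^{-1}v(R\,\cdot)$, and it does not change when $K$ is translated or dilated. If $v$ solves (\ref{EL}) and $L$ is linear, then $\pm(v - L)$ solves the equation for the integrand $(z,s) \mapsto \Phi(\pm z - s\nabla L,\,s)$. This is the support function of an invertible linear image of $K$, so it satisfies the same hypotheses as $\Phi$.

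\subsection{Measure Estimate}
The next lemma says that each point where a solution is large forces a definite amount of volume on which it is positive.

\begin{lem}\label{Measure}
Let $v \in C(\R^n)$ be a smooth solution of (\ref{EL}) in $U = \{v > 0\}$, and let $d = \operatorname{diam} K$. Then for every open set $W \subset \R^n$,
$$\big|W \cap (\{v > d\} + \pi K)\big| \leq \big|U \cap (W - \pi K)\big|.$$
\end{lem}

\begin{proof}
Define $T(x) = x - \nabla\phi(\nabla v(x))$ on $U$. By the area formula, it is enough to show that each $y \in W \cap (\{v > d\} + \pi K)$ equals $T(x)$ for some $x \in U \cap (W - \pi K)$ with $|\det DT(x)| \leq 1$.

Let $k$ be a maximum point in $K$ of the function
$$F(k) = v(y - \pi k) + k_{n+1},$$
and put $x = y - \pi k$. (This amounts to lowering a copy of $-K$, placed over $y$, until it touches the graph.) There is some $k' \in K$ with $v(y - \pi k') > d$, so $v(x) > d + k'_{n+1} - k_{n+1} \geq 0$. Thus $x \in U \cap (W - \pi K)$.

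In particular $F$ is smooth near $k$, and $\nabla F(k) = (-\nabla v(x),1)$. Since $K$ is convex, $k$ also maximizes the scalar product with this vector over $K$. Hence $k = \nabla\Phi(-\nabla v(x),1)$, and (\ref{Param}) gives $y = x + \pi k = T(x)$.

It also follows that the function
$$G(p) := F(\nabla\Phi(-p,1)) = v(y + \nabla\phi(p)) + \phi(p) - p \cdot \nabla\phi(p)$$
is maximal at $p = \nabla v(x)$. Near that point
$$\nabla G(p) = D^2\phi(p)\big[\nabla v(y + \nabla\phi(p)) - p\big],$$
and the bracket vanishes at the point itself. With $B = D^2\phi(\nabla v(x))$, the second derivative test therefore reads $B\,D^2v(x)\,B - B \leq 0$, that is,
$$I - B^{1/2}D^2v(x)B^{1/2} \geq 0.$$
This matrix has trace $n$ by (\ref{EL}), and it is similar to $DT(x) = I - B\,D^2v(x)$. The inequality of arithmetic and geometric means gives $0 \leq \det DT(x) \leq 1$.
\end{proof}

\section{Proof}\label{Proof}

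In the next two statements we assume that
\begin{equation}\label{Standing}
\begin{gathered}
v \in C(\R^n), \qquad \emptyset \neq U := \{v > 0\} \subset \{x_1 > 0\},\\
v \text{ is a smooth solution of (\ref{EL}) in } U.
\end{gathered}
\end{equation}
Let $S$ be the graph of $v$ over $U$, and put $S_R = R^{-1}S$. Define
$$a = \inf_{U} \frac{x_1}{v} \in [0,\infty), \qquad \ell(X) = x_1 - at, \qquad H = \{\ell = 0,\ t > 0\}.$$
Then $\ell \geq 0$ on $\overline{S_R}$, and $\overline{S_R} \cap \{t > 0\} = S_R$. The half-plane $H$ is vertical when $a = 0$, but this case needs no separate treatment.

\begin{lem}\label{Hopf}
For every $Z \in H$ we have $\operatorname{dist}(Z,S_R) \to 0$ as $R \to \infty$.
\end{lem}

\begin{proof}
Write $Z = (at_0,x_0',t_0)$. Suppose that $S_R$ misses a ball $B_{\delta}(Z)$, with $0 < \delta < 1$, for all $R$ in a sequence tending to infinity. We consider only such $R$. Let
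$$g(X) = 1 - \Big(\frac{t}{t_0} - 1\Big)^2 - \Big|x' - \frac{t}{t_0}x_0'\Big|^2, \qquad D = \{g \geq 0,\ 0 \leq \ell \leq \delta/2\} \setminus B_{\delta}(Z).$$
The set $D$ is compact, and it misses the line $Z + \R e_1$ of critical points of $g$. Since $\partial_1 g = 0$ and $\partial_1\ell = 1$, the vectors $\nabla g$ and $\nabla\ell$ are linearly independent on $D$. By compactness there is $c > 0$ such that
\begin{equation}\label{Indep}
|P_{\nu}\nabla g| + |P_{\nu}\nabla\ell| \geq 2c \quad \text{on } D, \text{ for all } \nu \in \mathbb{S}^n.
\end{equation}
Choose $M \geq 1$ such that $M\lambda c^2 + \tr(D^2\Phi(\nu)D^2g) > 0$ for all $\nu \in \mathbb{S}^n$. Then choose $\epsilon > 0$ with $\epsilon Me^M \leq \delta/2$, and set
$$f = \epsilon(e^{Mg} - 1) - \ell.$$

We claim that $f \leq 0$ on $S_R$. Since $\overline{S_R} \cap \{f \geq 0\}$ is a closed subset of $D$, the function $f$ would otherwise attain a positive maximum over $\overline{S_R}$ at a point of $D$. There $g > 0$, hence $t > 0$, so the point lies in $S_R$ and (\ref{MP}) applies. The first condition in (\ref{MP}) gives
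$$|P_{\nu}\nabla\ell| = \epsilon Me^{Mg}|P_{\nu}\nabla g| \leq |P_{\nu}\nabla g|,$$
so $|P_{\nu}\nabla g| \geq c$ by (\ref{Indep}). Using (\ref{Ellipticity}) we get
$$\tr\big(D^2\Phi(\nu)D^2f\big) \geq \epsilon Me^{Mg}\Big(M\lambda c^2 + \tr\big(D^2\Phi(\nu)D^2g\big)\Big) > 0,$$
which contradicts the second condition. This proves the claim.

Now fix $X = (x,v(x)) \in S$. We have $f(X/R) \leq 0 = f(0)$, and letting $R \to \infty$ gives
$$0 \geq \nabla f(0) \cdot X = \Big(a + \frac{2\epsilon M}{t_0}\Big)v(x) - x_1.$$
Since $x \in U$ was arbitrary, this contradicts the definition of $a$.
\end{proof}

We measure the size of $U$ in dilations of the flat boxes
$$Q_N = \{x \in \R^n : 0 < x_1 < 1,\ |x'| < N\}.$$

\begin{prop}\label{Density}
Under the assumptions (\ref{Standing}),
$$\lim_{N \to \infty}\ \liminf_{R \to \infty}\ \frac{|U \cap RQ_N|}{|RQ_N|} = 1.$$
\end{prop}

\begin{proof}
Translate and dilate $K$ so that $0 \in K$ and the first coordinate has range $[0,1]$ on $K$. Then $d = \operatorname{diam}K \geq 1$, and $|k| \leq d$ on $K$. For $N > d$, set
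$$h = 1 + Nad, \qquad W = \{y \in \R^n : ad < y_1 < h,\ |y'| < hN - d\}.$$

Given $y \in W$, we can write $y_1 = at + k_1$ with $d < t < Nd$ and $k$ an interior point of $K$. Then $(y - \pi k,\,t) \in H$, so Lemma \ref{Hopf} provides points $z_R \to y - \pi k$ with $v_R(z_R) \to t > d$. Since $\pi k$ is interior to $\pi K$, it follows that
$$y \in \{v_R > d\} + \pi K \quad \text{for all large } R.$$
On the other hand, $R^{-1}U \cap (W - \pi K) \subset hQ_N$, because $x_1 > 0$ on $U$ and $k_1 \geq 0$ on $K$. Lemma \ref{Measure} for $v_R$ and Fatou's lemma now give
$$\liminf_{R \to \infty} \frac{|R^{-1}U \cap hQ_N|}{|hQ_N|} \geq \frac{|W|}{|hQ_N|} = \Big(1 - \frac{ad}{h}\Big)\Big(1 - \frac{d}{hN}\Big)^{n-1} \geq \Big(1 - \frac{d}{N}\Big)^n.$$
After rescaling, the left side is the lower limit in the statement.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Choose coordinates in $\R^n$ so that $0 \in \partial\Omega$ and $\Omega \subset \{x_1 > 0\}$. Let $\tilde{L}$ be any linear function that agrees with $u$ on $\partial\Omega$. The positive part of $\pm(u - \tilde{L})$, extended by zero outside $\Omega$, either vanishes identically or satisfies (\ref{Standing}) for some Wulff shape. By Proposition \ref{Density}, each of the sets
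$$\{u > \tilde{L}\}, \qquad \{u < \tilde{L}\}$$
is therefore either empty or fills more than two thirds of $RQ_N$, for every large $N$ and all $R$ large depending on $N$. Being disjoint, they cannot both be nonempty.

If $\Omega = \{x_1 > 0\}$, we may take $\tilde{L} = L + Ax_1$ for any $A \in \R$. Thus $(u - L)/x_1 - A$ does not take both signs, whatever $A$ is. So $(u - L)/x_1$ is constant, and $u$ is linear.

Otherwise there is a point $q \notin \Omega$ with $q_1 > 0$, and by convexity $\Omega \subset \{e \cdot x < e \cdot q\}$ for some unit vector $e$. Since $0 \in \overline{\Omega}$, we have $e \neq -e_1$. Moreover,
$$\limsup_{R \to \infty} \frac{|\Omega \cap RQ_N|}{|RQ_N|} \leq \frac{|Q_N \cap \{e \cdot x \leq 0\}|}{|Q_N|}.$$
The right side is zero if $e = e_1$, and tends to $1/2$ as $N \to \infty$ if $e \neq \pm e_1$. No subset of $\Omega$ can then fill two thirds of these boxes. Hence $\{u > L\}$ and $\{u < L\}$ are both empty, and $u = L$.
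\end{proof}

\begin{rem}
The same proof gives a stability statement. If we only assume that $|u - L| \leq m$ on $\partial\Omega$, then $|u - \tilde{L}| \leq m$ in $\Omega$ for some linear function $\tilde{L}$ that equals $L$ on $\partial\Omega$. To see this, use the positive parts of $\pm(u - \tilde{L}) - m$. When $\Omega$ is not a half-space, both vanish for $\tilde{L} = L$. When $\Omega = \{x_1 > 0\}$, every $A \in \R$ satisfies $u \leq L + Ax_1 + m$ in $\Omega$ or $u \geq L + Ax_1 - m$ in $\Omega$. Each condition defines a closed proper subset of $\R$, so by connectedness some $A$ satisfies both.
\end{rem}

\end{document}
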